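\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.3in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathsf{HOD}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trcl}{\operatorname{trcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\res}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
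\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\begin{document}

\title{Coding and iterating over choiceless models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Choiceless set theory, forcing, ordinal definability, modal logic of forcing, Martin's axiom}
\subjclass[2020]{(Primary) 03E25; (Secondary) 03E35, 03E45, 03E17, 03E50}

\begin{abstract}
We prove in $\ZF$ that every set can be made definable without parameters by a forcing that preserves all cardinals and cofinalities. One formula works for all sets. Hence every set belongs to the $\HOD$ of some generic extension, and there are infinitely many independent switches. We deduce that the modal logic of forcing with parameters is exactly $\mathsf{S4.2}$ in every model of $\ZF$.

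We also develop a form of iterated forcing that needs neither bookkeeping nor regular cardinals. For any infinite cardinal $\kappa$, it forces Martin's axiom for $\kappa$ many dense subsets of wellorderable $\sigma$-linked forcings together with $\bb=\kappa^+$, and it preserves all cardinals and cofinalities. These results answer several questions of Ikegami and Schlicht.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two constructions account for much of the reach of forcing over models of $\ZFC$. By coding into the continuum function as in McAloon \cite{McAloon}, one can make any given set definable. By iterating with bookkeeping as in Solovay and Tennenbaum \cite{ST}, one can obtain forcing axioms. Both rely on choice and on uncountable regular cardinals. In Gitik's model \cite{Gitik}, and hence in all its generic extensions, every limit ordinal has countable cofinality. Moreover, without choice $\omega_1$ can be collapsed by $\sigma$-closed forcings \cite[Section 3.5]{IS} and by c.c.c.\ forcings \cite{KS}. The theorems of Gitman and Johnstone \cite{GJ} and Usuba \cite{Usuba} that locate the ground model in a generic extension need dependent choices or L\"owenheim--Skolem cardinals, and Gitik's model has neither.

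Ikegami and Schlicht \cite{IS} investigated what can still be forced over an arbitrary model of $\ZF$. They introduced the \emph{uniformly narrow} forcings, which preserve cardinals and cofinalities and coincide with the c.c.c.\ forcings in $\ZFC$. They also presented Woodin's theorem that there is a \emph{switch}, a sentence that can be forced to be true and can be forced to be false over any model of $\ZF$. They asked whether there are arbitrarily many independent switches \cite[Problem 5.3]{IS}, and whether forcing can add anything to the $\HOD$ of Gitik's model \cite[Section 5]{IS}.

Our main result shows that, with no choice at all, forcing can code everything. It is proved as Theorem \ref{thm:coding}.

\begin{theorem}\label{intro:coding}
There is a formula $\varphi(v)$ such that $\ZF$ proves the following. For every set $x$, there is a uniformly narrow forcing which forces that $x$ is the unique set satisfying $\varphi$.
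\end{theorem}

The set $x$ need not be wellorderable or even linearly orderable. For instance, any rank initial segment of the ground model can be made definable without changing a cardinal or cofinality. If collapsing is allowed, any set can be put into $\HOD$.

Sets of ordinals are coded into the possible sizes of mad families. In $\ZFC$, this spectrum was controlled by Hechler \cite{Hechler72} and Blass \cite{Blass93}; see also Shelah and Spinas \cite{SS}. We use Hechler's forcing and Blass' isomorphism of names argument. Their advantage here is that maximality does not depend on the cofinality of the size of the family. The difficulty is to read the code. The cardinal arithmetic of the ground model is arbitrary and is overwritten by the forcing, so we introduce a scale of cardinals that outgrows it and that narrow forcing cannot change. Arbitrary sets are then reduced to sets of ordinals with the help of an idea of Harrington \cite{Harrington}.

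Theorem \ref{intro:coding} yields infinitely many independent switches. We add a family of independent buttons to prove the next result as Theorem \ref{thm:modal}.

\begin{theorem}\label{intro:modal}
In every model of $\ZF$, the modal logic of forcing for sentences lies between $\mathsf{S4.2}$ and $\mathsf{S5}$, and the modal logic of forcing with parameters is exactly $\mathsf{S4.2}$.
\end{theorem}

The corresponding theory for models of $\ZFC$ is due to Hamkins and L\"owe \cite{HL}. Duncan \cite{Duncan} studies the related modal logic of symmetric extensions.

We then turn to iterations. Ikegami and Schlicht showed that a uniform finite support iteration whose length is an uncountable cardinal of countable cofinality forces $\bb=\omega_1$, provided that it preserves $\omega_1$ \cite[Section 4.3]{IS}. They asked whether $\omega_1$ is the only value that $\bb$ can take in generic extensions of Gitik's model. Bromham and Karagila \cite{BK}, motivated by Martin's axiom, showed that the iterability of another version of the c.c.c.\ already implies a fragment of choice. We avoid both obstacles by iterating along a wellfounded partial order that need not be wellorderable. The following is Theorem \ref{thm:MA}.

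\begin{theorem}\label{intro:MA}
$\ZF$ proves that for every infinite cardinal $\kappa$, some uniformly narrow forcing forces both $\bb=\kappa^+$ and Martin's axiom for $\kappa$ many dense subsets of wellorderable $\sigma$-linked forcings.
\end{theorem}

So over Gitik's model, the bounding number can be any successor cardinal. In contrast, the dominating number exists in no generic extension of this model (Remark \ref{rem:d}), which settles a further question from \cite[Section 5]{IS}.

All three theorems rest on a support lemma, proved in Section \ref{sec:supports}. It assigns a canonical small set of coordinates to each name for a set of ordinals, without choosing antichains.

\section{Preliminaries}

\subsection{Notation}

We work in $\ZF$. Cardinals are initial ordinals, and $\kappa$, $\lambda$, $\mu$ denote infinite cardinals. A set has \emph{size ${\le}\kappa$} if it injects into $\kappa$, and it is \emph{countable} if it has size ${\le}\omega$. The least ordinal that does not inject into $X$ is denoted $\aleph(X)$. We write $\trcl(X)$ for the least transitive superset of $X$, and $u\oplus v$ for the real that interleaves $u,v\in2^\omega$.

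Let $\Fn(I,Q)$ be the set of finite partial functions from $I$ to $Q$, and let $\Fn(I)=\Fn(I,\omega)$. We identify hereditarily finite sets with natural numbers by a fixed recursive coding when convenient. Finitely many relations on finite sequences of ordinals can be coded by one set $S$ of ordinals. They then belong to $L[S]$, which is a model of $\ZFC$.

A forcing is a quasiorder with a largest element $\one$. Arguments with generic filters over $V$ abbreviate arguments about the forcing relation. The forcing theorem, the product lemma and the symmetry lemma do not need choice. The same is true of the fact that an extension by a countable forcing is either trivial or an extension by one Cohen real.

\subsection{Narrow forcings}

We recall a definition from \cite[Section 3.1]{IS}. A partial function $f\colon\PP\rightharpoonup\Ord$ is a \emph{$\parallel$-homomorphism} if it takes equal values on compatible conditions in its domain. $\PP$ is \emph{uniformly narrow} if there is a function, called a \emph{witness}, that assigns to each such $f$ an injection $\ran(f)\to\omega$. It suffices to define the witness for those $f$ whose range is an ordinal, so it can be taken to be a set.

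\begin{fact}[{\cite[Lemma 3.2 and Theorem 3.4]{IS}}]\label{fact:narrow}\
\begin{enumerate}
\item Uniformly narrow forcings preserve all cardinals and cofinalities.
\item A finite support iteration of uniformly narrow forcings is uniformly narrow, provided that there is a sequence of names for witnesses for the iterands.
\end{enumerate}
\end{fact}

We need the second part only for an iteration with three steps.

\begin{lemma}\label{lem:cover}
Suppose that $\PP$ is uniformly narrow, $G$ is $\PP$-generic and $f\colon\lambda\to\mu$ is in $V[G]$. Then there is some $F\colon\lambda\times\omega\to\mu$ in $V$ with $f(\xi)\in\{F(\xi,n)\mid n<\omega\}$ for all $\xi<\lambda$.
\end{lemma}

\begin{proof}
Take a name $\dot f$ for $f$. For $\xi<\lambda$, let $f_\xi(p)=\alpha$ if $\alpha<\mu$ and $p\Vdash\dot f(\xi)=\alpha$. Each $f_\xi$ is a $\parallel$-homomorphism. A witness enumerates the ranges of all $f_\xi$ simultaneously.
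\end{proof}

\section{Supports without choice}\label{sec:supports}

\subsection{Labelled forcings}

We say that $a,b\in\Fn(I)$ \emph{conflict at} $i$ if $a(i)$ and $b(i)$ are defined and distinct. They \emph{conflict} if they conflict at some point. For $n\ge1$, let $\Fn_n(I)$ be the set of $a\in\Fn(I)$ with $|a|\le n$ and $\ran(a)\subseteq n$.

\begin{definition}
A \emph{labelling} of a forcing $\PP$ over a set $I$ is a function $\pi\colon\PP\to\Fn(I)$ such that $\pi(p)$ and $\pi(q)$ conflict whenever $p$ and $q$ are incompatible.
\end{definition}

In the terminology of \cite[Section 3.2]{IS}, this says that $\PP$ is $\Fn(I)$-linked. It is essential below that $I$ need not be wellorderable.

\begin{lemma}\label{lem:narrow}
If $\PP$ has a labelling $\pi$, then $\PP$ is uniformly narrow, with a witness that is uniformly definable from $\PP$ and $\pi$.
\end{lemma}

\begin{proof}
First note that a finite family of pairwise conflicting elements of $\Fn_n(I)$ has at most $n^n$ members. Indeed, let $F$ be the union of their domains. The sets $\{g\in n^F\mid a\subseteq g\}$, for $a$ in the family, are pairwise disjoint, and each contains a proportion of at least $n^{-n}$ of $n^F$.

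Now let $f$ be a $\parallel$-homomorphism and let $R_n=\{f(p)\mid p\in\dom(f),\ \pi(p)\in\Fn_n(I)\}$. Conditions with distinct values under $f$ have conflicting labels, so $|R_n|\le n^n$. Send $\alpha\in\ran(f)$ to the pair $(n,k)$, where $n$ is least with $\alpha\in R_n$ and $\alpha$ is the $k$th element of $R_n$.
\end{proof}

The next lemma is a form of the classical observation that a family of sets of bounded size has only finitely many minimal transversals of bounded size. What matters for us is that the set $K$ is canonical.

\begin{lemma}\label{lem:kernel}
Suppose that $A,B\subseteq\Fn_n(I)$ and every $a\in A$ conflicts with every $b\in B$. Then there is a finite set $K\subseteq I$, uniformly definable from $A$, $n$ and $I$, such that every $a\in A$ conflicts with every $b\in B$ at a point of $K$.
\end{lemma}

\begin{proof}
Call $c\in\Fn_n(I)$ a \emph{blocker} if it conflicts with every $a\in A$. Let $M$ be the set of $\subseteq$-minimal blockers, and let $K=\bigcup_{c\in M}\dom(c)$. Every $b\in B$ is a blocker and thus includes an element of $M$. So it remains to show that $M$ is finite.

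For $d\in\Fn_n(I)$, let $M_d=\{c\in M\mid d\subseteq c\}$. We show by downward induction on $|d|$ that $M_d$ is finite. If $|d|=n$ or $d$ is a blocker, then $M_d\subseteq\{d\}$. Otherwise take some $a\in A$ that does not conflict with $d$. Every $c\in M_d$ conflicts with $a$ at a point outside of $\dom(d)$. Hence $M_d$ is contained in the union of the finitely many sets $M_{d\cup\{(i,m)\}}$ with $i\in\dom(a)\setminus\dom(d)$ and $m<n$. The case $d=\emptyset$ proves the lemma.
\end{proof}

\subsection{Restrictions}

\begin{definition}
Suppose that $\pi$ is a labelling of $\PP$ over $I$ and $J\subseteq I$. A \emph{restriction to $J$} is an order preserving map $p\mapsto p|J$ from $\PP$ to $\PP$ such that for all $p,q\in\PP$:
\begin{enumerate}[label={\upshape(R\arabic*)}]
\item\label{R1} $p\le p|J$, $(p|J)|J=p|J$ and $\pi(p|J)=\pi(p)\res J$.
\item\label{R2} If $q=q|J$ and $q\le p|J$, then there is some $r\le p$ with $r|J=q$.
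\end{enumerate}
\end{definition}

We write $\PP|J$ for the range of the restriction. If $G$ is $\PP$-generic, then $G|J=\{p|J\mid p\in G\}=G\cap(\PP|J)$ is $(\PP|J)$-generic, since by \ref{R2} the preimage of a dense subset of $\PP|J$ is dense.

\begin{lemma}[Support lemma]\label{lem:support}
Suppose that $\pi$ is a labelling of $\PP$ over a linearly ordered set $I$. To each name $\dot x$ for a subset of $\kappa$ one can assign, in a uniformly definable way, a set $\supp(\dot x)\subseteq I$ and an injection $\supp(\dot x)\to\kappa$ with the following property. For any restriction to a set $J\supseteq\supp(\dot x)$, any $p\in\PP$ and any $\xi<\kappa$,
\[
p\Vdash\xi\in\dot x\quad\Longrightarrow\quad p|J\Vdash\xi\in\dot x .
\]
In particular, $\dot x^G\in V[G|J]$ for every $\PP$-generic filter $G$.
\end{lemma}

\begin{proof}
For $\xi<\kappa$ and $n\geq1$, apply Lemma \ref{lem:kernel} to
\[
A=\{\pi(p)\mid p\Vdash\xi\in\dot x\}\cap\Fn_n(I),\qquad B=\{\pi(p)\mid p\Vdash\xi\notin\dot x\}\cap\Fn_n(I)
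\]
to obtain a finite set $K_{\xi,n}$. Let $\supp(\dot x)$ be the union of these sets. The linear order of $I$ enumerates all $K_{\xi,n}$ simultaneously. This yields an injection of $\supp(\dot x)$ into $\kappa\times\omega\times\omega$, and thus into $\kappa$.

Suppose that $p\Vdash\xi\in\dot x$, but some $q\le p|J$ forces $\xi\notin\dot x$. Then $q|J\le p|J$, so there is some $r\le p$ with $r|J=q|J$ by \ref{R2}. Take $n$ with $\pi(r),\pi(q)\in\Fn_n(I)$. These labels conflict at a point of $K_{\xi,n}\subseteq J$. But they agree on $J$ by \ref{R1}, a contradiction.

Finally, $\dot x^G=\{\xi\mid\exists p\in G|J\ \ p\Vdash_\PP\xi\in\dot x\}$.
\end{proof}

\section{Coding}

\subsection{An absolute scale of cardinals}

Blass' argument excludes mad families of size $\lambda$ when $\lambda$ is larger than $\mu^\omega$ for a suitable $\mu$. After adding many reals, the ground model's $\mu^\omega$ is no longer visible. We therefore bound it by a cardinal that is defined by covering. A related use of covering occurs in the cardinal $\mathbf m$ of \cite[Section 4.2]{IS}, which extends an argument of Woodin.

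\begin{definition}
Let $h(\mu)$ be the least cardinal $\lambda>\mu$ with the following property. For every sequence $\langle s_\xi\mid\xi<\lambda\rangle$ in $\mu^\omega$, there is a countable set $b\subseteq\mu$ such that $\{\xi<\lambda\mid\ran(s_\xi)\subseteq b\}$ has order type at least $\mu$.
\end{definition}

\begin{lemma}\label{lem:h}\
\begin{enumerate}
\item\label{h1} $h(\mu)$ exists for every $\mu$.
\item\label{h2} If $\mu\ge\aleph(2^\omega)$, then $h(\mu)$ does not inject into $\mu^\omega$.
\item\label{h3} Uniformly narrow forcings do not change $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{h1}: Let $\lambda=\aleph(\mu^\omega\times\mu)$. Some fibre of $\xi\mapsto s_\xi$ has order type at least $\mu$. Otherwise, sending $\xi$ to $s_\xi$ and its position in the fibre would inject $\lambda$ into $\mu^\omega\times\mu$.

\ref{h2}: An injective sequence of length $h(\mu)$ would yield an injection of $\mu$ into $b^\omega$ for a countable set $b$, and thus into $2^\omega$.

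\ref{h3}: Let $V[G]$ be such an extension. It has the same cardinals as $V$. Suppose that $\lambda$ has the defining property in $V$, and let $\langle s_\xi\mid\xi<\lambda\rangle\in V[G]$. By Lemma \ref{lem:cover}, there is a sequence $\langle t_\xi\mid\xi<\lambda\rangle\in V$ in $\mu^\omega$ with $\ran(s_\xi)\subseteq\ran(t_\xi)$ for all $\xi$. A set $b$ that works for the latter sequence works for the former. Conversely, suppose that $\lambda$ has the property in $V[G]$. A sequence in $V$ then has a suitable set $b$ in $V[G]$. By Lemma \ref{lem:cover}, $b$ is contained in a set $b'\subseteq\mu$ that is countable in $V$, and $b'$ works as well.
\end{proof}

A \emph{mad family} is an infinite family of infinite subsets of $\omega$ with pairwise finite intersections such that every infinite subset of $\omega$ has infinite intersection with one of its members.

\begin{definition}\label{def:code}
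Let $\kappa_0=\omega$, $\kappa_{\alpha+1}=h(\kappa_\alpha)$ and $\kappa_\alpha=\sup_{\beta<\alpha}\kappa_\beta$ for limits $\alpha$. Let
\[
\Sp=\{\alpha\in\Ord\mid\text{there is a mad family of size }\kappa_{\alpha+1}\}.
\]
If there is a largest infinite cardinal $\delta$ in $\Sp$, let $\Code=\{\xi\mid\delta+1+\xi\in\Sp\}$. Otherwise let $\Code=\emptyset$.
\end{definition}

Both $\Sp$ and $\Code$ are sets of ordinals that are definable without parameters. By Lemma \ref{lem:h}, uniformly narrow forcings do not change the cardinals $\kappa_\alpha$.

\subsection{Sets of ordinals}

Let $C$ be a nonempty set of ordinals. For $\gamma\in C$, we call $I_\gamma=\{\gamma\}\times\kappa_{\gamma+1}$ a \emph{block}. Let $I$ be the union of the blocks. The following is Hechler's forcing \cite{Hechler72} for adding a mad family on each block.

\begin{definition}
$\MM_C$ consists of all pairs $p=(n_p,f_p)$ with $n_p<\omega$ and $f_p\in\Fn(I,\pow(n_p))$. Let $q\le p$ if $n_q\ge n_p$, $\dom(f_q)\supseteq\dom(f_p)$ and:
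\begin{enumerate}
\item $f_q(i)\cap n_p=f_p(i)$ for all $i\in\dom(f_p)$.
\item $f_q(i)\cap f_q(j)\subseteq n_p$ for all distinct $i,j\in\dom(f_p)$ in the same block.
\end{enumerate}
\end{definition}

If $f_p\cup f_q$ is a function, then $(\max(n_p,n_q),f_p\cup f_q)$ extends $p$ and $q$. Hence $p\mapsto f_p$ is a labelling, and $\MM_C$ is uniformly narrow. For any $J\subseteq I$, the map $p|J=(n_p,f_p\res J)$ is a restriction to $J$. Here \ref{R2} is witnessed by $r=(n_q,f_q\cup f_p\res(I\setminus J))$. If $J$ is countable, then so is $\MM_C|J$. Thus the support lemma yields:

\begin{lemma}\label{lem:cohen}
Every real in an $\MM_C$-generic extension lies in an intermediate extension of the ground model by a countable forcing.
\end{lemma}

Let $\dot a_i$ name the union of the sets $f_p(i)$ for $p$ in the generic filter. By density, these sets are infinite, and any two from the same block have finite intersection.

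\begin{lemma}\label{lem:mad}
For each $\gamma\in C$, $\MM_C$ forces that $\{\dot a_i\mid i\in I_\gamma\}$ is a mad family.
\end{lemma}

\begin{proof}
Towards a contradiction, suppose that $\dot x$ is a name for a subset of $\omega$, and $p$ forces that $\dot x$ is infinite and $\dot x\cap\dot a_j$ is finite for all $j\in I_\gamma$. Let $J=\supp(\dot x)$. Since $J$ is countable, there is some $i\in I_\gamma\setminus J$. By extending $p$, we can assume that $i\in\dom(f_p)$ and $p\Vdash\dot x\cap\dot a_i\subseteq n_p$.

Find $q\le p$ and $m$ with $n_p\le m<n_q$ such that $q\Vdash m\in\dot x$ and $m\notin f_q(j)$ for all $j\in\dom(f_p)\cap I_\gamma$. Then $q|J\Vdash m\in\dot x$ by the support lemma. Let $r=(n_q,f)$, where $f$ is obtained from $f_q\res J\cup f_p\res(I\setminus J)$ by adding $m$ to the value at $i$. The choice of $m$ ensures that $r\le p$. Moreover, $r|J=q|J$. So $r$ forces $m\in\dot x\cap\dot a_i$, contradicting the choice of $p$.
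\end{proof}

The proof of the next theorem runs Blass' argument \cite{Blass93} in an inner model of choice that contains the relevant names.

\begin{theorem}\label{thm:spectrum}
Suppose that $\kappa_\delta\ge\aleph(2^\omega)$ and $C$ is a nonempty set of ordinals ${\ge}\delta$ of order type at most $\kappa_\delta$. Then $\MM_C$ forces $\Sp\setminus\delta=C$.
\end{theorem}

\begin{proof}
The cardinals $\kappa_\alpha$ are unchanged, so $C\subseteq\Sp$ is forced by Lemma \ref{lem:mad}. Suppose that $\alpha\ge\delta$ and $\alpha\notin C$. Let $\mu=\kappa_\alpha$ and $\lambda=\kappa_{\alpha+1}$. Let $\langle\dot x_\xi\mid\xi<\lambda\rangle$ be a sequence of names for subsets of $\omega$, and suppose that $p$ forces that they are infinite and have pairwise finite intersections. We will find a name $\dot x$ such that $p$ forces that $\dot x$ is infinite and has finite intersection with each $\dot x_\xi$. This shows that $\alpha\notin\Sp$ is forced.

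Fix a countably infinite subset of $I$ that includes $\dom(f_p)$, and let $J_\xi$ be its union with $\supp(\dot x_\xi)$. The support lemma provides a sequence of bijections $e_\xi\colon\omega\to J_\xi$. It also allows us to assume that $\dot x_\xi$ consists of pairs $(\check m,q)$ with $q\in\MM_C|J_\xi$. Take a set $S$ of ordinals such that $N=L[S]$ contains $I$ and the sequences $\langle e_\xi\mid\xi<\lambda\rangle$ and $\langle\dot x_\xi\mid\xi<\lambda\rangle$.

Work in $N$. By Lemma \ref{lem:h}\,\ref{h2} applied in $V$, we have $\mu^\omega<\lambda$. So $\nu=(\mu^\omega)^+\le\lambda$. Since $\nu$ is regular and $\rho^\omega<\nu$ for all $\rho<\nu$, the $\Delta$-system lemma \cite[Theorem II.1.6]{Kunen} yields a set $U\subseteq\lambda$ of size $\nu$ and a set $R$ with $J_\xi\cap J_\eta=R$ for all distinct $\xi,\eta\in U$. Note that $\dom(f_p)\subseteq R$. The sets $J_\xi\setminus R$ for $\xi\in U$ are pairwise disjoint, and the union of the blocks $I_\gamma$ with $\gamma<\alpha$ has size at most $\mu$. By shrinking $U$, we can thus assume that each $J_\xi\setminus R$ meets only blocks $I_\gamma$ with $\gamma>\alpha$.

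Consider the following data for $\xi\in U$:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{da} The partial function $e_\xi\cap(\omega\times R)$.
\item\label{db} The function that sends $k<\omega$ to the $\gamma\in C$ with $e_\xi(k)\in I_\gamma$.
\item\label{dc} The set of triples $(m,n_q,f_q\circ e_\xi)$ with $(\check m,q)\in\dot x_\xi$.
\end{enumerate}
There are at most $\mu^\omega$ possibilities. So we can assume that the data are the same for all $\xi\in U$.

The set $J^*=\bigcup_{\xi<\lambda}J_\xi$ has size at most $\lambda$, while each block $I_\gamma$ with $\gamma>\alpha$ has size greater than $\lambda$. Hence there is an injection $e\colon\omega\to I$ that has the same data \ref{da} and \ref{db} as the $e_\xi$ for $\xi\in U$, and whose values outside of $R$ avoid $J^*$. For $\xi\in U$, let $\sigma_\xi$ be the permutation of $I$ that exchanges $e_\xi(k)$ and $e(k)$ for all $k$ with $e_\xi(k)\notin R$ and fixes all other points. It preserves each block. So it induces an automorphism of $\MM_C$, and this automorphism fixes $p$. We have $\sigma_\xi\circ e_\xi=e$. Therefore the name $\dot x=\sigma_\xi(\dot x_\xi)$ does not depend on $\xi\in U$, by \ref{dc}.

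Fix any $\eta<\lambda$. As $J_\eta$ is countable, there is some $\xi\in U\setminus\{\eta\}$ such that $J_\xi\setminus R$ is disjoint from $J_\eta$. Then $\sigma_\xi$ fixes $J_\eta$ pointwise, so it fixes $\dot x_\eta$.

Now return to $V$. The condition $p$ forces that $\dot x_\xi$ is infinite and $\dot x_\xi\cap\dot x_\eta$ is finite. By the symmetry lemma for $\sigma_\xi$, it forces that $\dot x$ is infinite and $\dot x\cap\dot x_\eta$ is finite.
\end{proof}

\begin{corollary}\label{cor:ordinals}
For every set $A$ of ordinals, there is a set $C$, uniformly definable from $A$, such that $\MM_C$ forces $\Code=A$.
\end{corollary}

\begin{proof}
Let $\delta$ be the least cardinal with $A\subseteq\delta$ and $\delta\ge\aleph(2^\omega)$. Let $C=\{\delta\}\cup\{\delta+1+\xi\mid\xi\in A\}$. Theorem \ref{thm:spectrum} applies, since $C$ has order type at most $\delta$ and $\delta\le\kappa_\delta$. As $C\subseteq\delta+\delta$, the largest cardinal in $\Sp$ is forced to be $\delta$.
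\end{proof}

\subsection{Arbitrary sets}

We next make a given set $Y\subseteq2^\omega$ definable from a subset of $\omega_1$. Following Harrington \cite{Harrington}, we use almost disjoint coding to write $Y$ as an intersection of $\omega_1$ many $F_\sigma$ sets. We take a product instead of an iteration, since $\omega_1$ may be singular.

Let $\AAA^1_Y$ consist of all pairs $(s,F)$ of finite sets $s\subseteq2^{<\omega}$ and $F\subseteq Y$. Let $(s',F')\le(s,F)$ if $s\subseteq s'$, $F\subseteq F'$, and no element of $s'\setminus s$ is an initial segment of an element of $F$. Let $\AAA_Y=\Fn(\omega_1,\AAA^1_Y)$, ordered coordinatewise as a finite support product. Conditions in $\AAA_Y^1$ with the same first component are compatible. So deleting the second components defines a labelling of $\AAA_Y$ over $\omega_1$. For each $J\subseteq\omega_1$, the map $p\mapsto p\res J$ is a restriction to $J$.

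A generic filter yields a sequence $\vec z=\langle z_\alpha\mid\alpha<\omega_1\rangle$, where $z_\alpha\subseteq2^{<\omega}$ is the union of the first components at the coordinate $\alpha$. For any sequence $\vec z$ of this type, let
\[
Y(\vec z)=\{y\in2^\omega\mid\text{for all $\alpha<\omega_1$, the set }\{n\mid y\res n\in z_\alpha\}\text{ is finite}\}.
\]

\begin{lemma}\label{lem:harrington}
Suppose that $G$ is $\AAA_Y$-generic and $\vec z$ is the induced sequence. Then $Y(\vec z)=Y$ holds in $V[G]$ and in every extension of $V[G]$ by a countable forcing.
\end{lemma}

\begin{proof}
We have $Y\subseteq Y(\vec z)$, since any element of $Y$ can be added to the second component of any condition. Suppose that $y\in2^\omega\cap V[G]$ and $y\notin Y$. By the support lemma, $y\in V[G|J]$ for a countable set $J$. Take $\alpha\in\omega_1\setminus J$. The $\alpha$th coordinate of $G$ is $\AAA^1_Y$-generic over $V[G|J]$. For every $(s,F)\in\AAA_Y^1$, we have $y\notin F$, and therefore $(s\cup\{y\res n\},F)\le(s,F)$ for all sufficiently large $n$. By density, $y\res n\in z_\alpha$ for infinitely many $n$. Thus $y\notin Y(\vec z)$.

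It remains to consider $V[G][c]$ for a Cohen real $c$ over $V[G]$. The definition of $\AAA_Y$ yields the same forcing in $V$ and in $V[c]$, and $G$ is generic for it over $V[c]$. So we can apply the first paragraph with $V[c]$ in place of $V$.
\end{proof}

We can now write down the formula for Theorem \ref{intro:coding}. Fix a recursive bijection $k\mapsto t_k$ from $\omega$ onto $2^{<\omega}$. Define
\[
z^*_\alpha=\{t_k\mid\omega\cdot\alpha+k\in\Code\}\ \text{ for }\alpha<\omega_1,\qquad E=\{(u,u')\mid u\oplus u'\in Y(\vec z^{\,*})\}.
\]
Let $\varphi(v)$ state that $E$, as a relation on its field, is isomorphic to the membership relation on $\trcl(\{\{v\}\})$. At most one set satisfies $\varphi$. This is because isomorphic transitive sets are equal, and $\{v\}$ is the unique element of maximal rank in $\trcl(\{\{v\}\})$.

\begin{theorem}\label{thm:coding}
For every set $x$, there is a uniformly narrow forcing which forces that $x$ is the unique set satisfying $\varphi$.
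\end{theorem}

\begin{proof}
Let $X=\trcl(\{\{x\}\})$. We force in three steps.

First force with $\Fn(X\times\omega,2)$, ordered by reverse inclusion. The identity is a labelling of this forcing. In the extension $W_0$, we have pairwise distinct reals $c_t\in2^\omega$ for $t\in X$. Let
\[
Y=\{c_s\oplus c_t\mid s\in t\in X\}.
\]
Every element of $X$ is in the field of the membership relation on $X$. So $t\mapsto c_t$ is an isomorphism between $(X,\in)$ and the relation coded by $Y$.

Next force with $\AAA_Y$ over $W_0$. Let $W_1$ be the extension and $\vec z$ the generic sequence. Let $A=\{\omega\cdot\alpha+k\mid\alpha<\omega_1,\ t_k\in z_\alpha\}$.

Finally force over $W_1$ with the forcing $\MM_C$ that Corollary \ref{cor:ordinals} provides for $A$. Let $W_2$ be the extension.

Each of the three forcings and its labelling is uniformly definable in the preceding model from $x$ and the earlier generic filters. By Lemma \ref{lem:narrow} and Fact \ref{fact:narrow}, the iteration is uniformly narrow. In particular, all four models have the same $\omega_1$. In $W_2$, we have $\Code=A$ and hence $\vec z^{\,*}=\vec z$. By Lemma \ref{lem:cohen}, every real $y\in W_2$ lies in an extension of $W_1$ by a countable forcing. The statement $y\in Y(\vec z)$ is absolute between this extension and $W_2$. So $Y(\vec z)=Y$ holds in $W_2$ by Lemma \ref{lem:harrington}. Thus $\varphi(x)$ holds in $W_2$.
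\end{proof}

\begin{corollary}\label{cor:HOD}\
\begin{enumerate}
\item\label{HOD1} For every $\alpha$, the ground model's $V_\alpha$ is definable without parameters in some generic extension with the same cardinals and cofinalities.
\item\label{HOD2} Every set of ordinals belongs to the $\HOD$ of some extension by a wellorderable uniformly narrow forcing.
\item\label{HOD3} Every set belongs to the $\HOD$ of some generic extension.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{HOD1} and \ref{HOD2} follow from Theorem \ref{thm:coding} and Corollary \ref{cor:ordinals}. For \ref{HOD3}, first force $\trcl(\{x\})$ to be countable. Then some real $r$ codes $x$, so $x\in L[r]$. Now apply \ref{HOD2} to $r$.
\end{proof}

The reals of Gitik's model are not wellorderable, so \ref{HOD2} puts new reals into its $\HOD$. One can retain any given rank initial segment of the old $\HOD$ at the same time, since this is coded by a set of ordinals.

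\section{The modal logic of forcing}

Let $\Box\psi$ state that $\psi$ holds in all generic extensions. A propositional modal formula is \emph{valid} in a model for a class of formulas of set theory if all its substitution instances from this class hold in the model. The axioms of $\mathsf{S4.2}$ are valid in every model of $\ZF$, even with parameters. Their verification in \cite{HL} uses only trivial forcing, two-step iterations and products.

Sentences $s_n$ for $n<\omega$ are \emph{independent switches} if, over every generic extension, any pattern of truth values for finitely many of them can be forced. Upper bounds for the valid formulas come from the next fact. Its proof is propositional and applies to arbitrary Kripke models \cite[Section 2]{HLi}.

\begin{fact}[{\cite{HL}, \cite[Theorems 10 and 13]{HLL}}]\label{fact:modal}
Suppose that $s_n$ for $n<\omega$ are independent switches.
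\begin{enumerate}
\item Every modal formula that is valid for sentences belongs to $\mathsf{S5}$.
\item\label{modal2} Suppose further that $b_i$ for $i<\omega$ are formulas with parameters that are false in $V$ and, once true, remain true in all further extensions. Suppose that over every generic extension, one can force any single $b_i$ without changing the truth value of any other $b_j$, and one can force any finite pattern of the switches without changing the truth value of any $b_j$. Then every modal formula that is valid for formulas with these parameters belongs to $\mathsf{S4.2}$.
\end{enumerate}
\end{fact}

\subsection{Switches}

Let $s_n$ be the sentence $n\in\Code$. Corollary \ref{cor:ordinals} holds in every generic extension, so it yields a positive answer to \cite[Problem 5.3]{IS}.

\begin{corollary}\label{cor:switches}
$\ZF$ proves that the sentences $s_n$ are independent switches. Every pattern can be realised by a forcing of the form $\MM_C$.
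\end{corollary}

\subsection{Buttons}

Stationary subsets of $\omega_1$ are not available as buttons if $\omega_1$ is singular. We use slaloms on rapidly growing finite sets, in the style of Goldstern and Shelah \cite{GS} and Kamo and Osuga \cite{KO}.

Let $N_{-1}=1$, and define recursively for $k<\omega$
\[
v_k=\prod_{0\le l<k}N_l,\qquad w_k=v_k^k,\qquad N_k=k\cdot2^{N_{k-1}}\cdot w_k+2 .
\]
The $N_k$ are increasing and $v_k\ge k$. Fix a recursive partition of $\omega$ into infinite sets $X_i$ for $i<\omega$. A \emph{slalom on $X_i$} is a function $S$ on $X_i$ with $S(k)\subseteq N_k$ for all $k\in X_i$. It is \emph{thin} if there is some $m$ with $|S(k)|\le v_k^m$ for all $k\in X_i$. Let $\mathcal S_i$ be the set of all slaloms $S\in V$ on $X_i$ with $|S(k)|\le w_k$ for all $k\in X_i$. It is definable from $\pow(\omega)^V$ in every generic extension. Let $b_i$ be the statement:
\begin{quote}
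There is a thin slalom $U$ on $X_i$ such that for each $S\in\mathcal S_i$, there are only finitely many $k\in X_i$ with $U(k)\subseteq S(k)$.
\end{quote}
This statement is upwards absolute. It is false in $V$, since every thin slalom in $V$ agrees with an element of $\mathcal S_i$ at all but finitely many points.

Let $\EE_i$ consist of all triples $(l,s,F)$, where $l<\omega$, $s\in\prod_{k\in X_i\cap l}N_k$ and $F\subseteq\mathcal S_i$ has at most $l$ elements. Let $(l',s',F')\le(l,s,F)$ if $l'\ge l$, $s'\supseteq s$, $F'\supseteq F$, and $s'(k)\notin S(k)$ for all $S\in F$ and $k\in X_i\cap[l,l')$. The choice of $N_k$ ensures that for $F\subseteq\mathcal S_i$ and $k\in X_i$,
\begin{equation}\label{eq:room}
|F|\le k\cdot2^{N_{k-1}}\quad\Longrightarrow\quad\bigcup_{S\in F}S(k)\ne N_k .
\end{equation}
So every condition $(l,s,F)$ has an extension $(l',s',F)$ for each $l'\geq l$, and any $S\in\mathcal S_i$ can then be added to $F$ if $l'>l$. If $g$ is the generic function, then $U(k)=\{g(k)\}$ witnesses $b_i$. Thus $\EE_i$ forces $b_i$ over any generic extension of $V$.

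\begin{lemma}\label{lem:buttons}
Suppose that $W$ is a generic extension of $V$ in which $b_j$ is false. Then $b_j$ remains false after forcing over $W$ with a countable forcing, with $\EE_i$ for any $i\ne j$, or with any forcing of the form $\MM_C$ in $W$.
\end{lemma}

\begin{proof}
Work in $W$. By Lemma \ref{lem:cohen}, the last case follows from the first. In the first two cases, let $\QQ$ denote the forcing. We define for each $k\in X_j$ a family $\mathcal L_k$ of at most $v_k$ subsets of $\QQ$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{La} For each $L\in\mathcal L_k$, any at most $2^{N_k}$ elements of $L$ have a common extension.
\item\label{Lb} Every condition has an extension in $\bigcup\mathcal L_k$ for all sufficiently large $k\in X_j$.
\end{enumerate}
If $\QQ=\{p_a\mid a<\omega\}$, let $\mathcal L_k=\{\{p_a\}\mid a<k\}$. If $\QQ=\EE_i$, let $\mathcal L_k$ consist of the sets $\{(k,s,F)\mid F\subseteq\mathcal S_i,\ |F|\le k\}$ for $s\in\prod_{l\in X_i\cap k}N_l$. Then \ref{Lb} was noted above. For \ref{La}, the union $F$ of the third components has at most $k\cdot2^{N_k}$ elements. Since $k\notin X_i$, \eqref{eq:room} applies to $F$ at every point of $X_i\setminus k$. So $s$ can be extended far enough to give a common extension with third component $F$.

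Any thin slalom on $X_j$ in the extension has a name $\dot U$ such that, for some $m$, $\one$ forces that $\dot U$ is a slalom on $X_j$ with $|\dot U(k)|\le v_k^m$ for all $k\in X_j$. Let $k\in X_j$ and $L\in\mathcal L_k$. By \ref{La}, there is some $u\subseteq N_k$ with $|u|\le v_k^m$ such that no condition in $L$ forces $\dot U(k)\ne u$. Otherwise a single condition would exclude all possible values. Let $u_{k,L}$ be the least such $u$, and let $U'(k)=\bigcup_{L\in\mathcal L_k}u_{k,L}$. Then $|U'(k)|\le v_k^{m+1}$, so $U'$ is thin.

Since $b_j$ is false in $W$, there is some $S\in\mathcal S_j$ with $U'(k)\subseteq S(k)$ for infinitely many $k\in X_j$. Given a condition $p$ and a sufficiently large such $k$, extend $p$ into some $L\in\mathcal L_k$ by \ref{Lb}. Then extend it further to force $\dot U(k)=u_{k,L}\subseteq S(k)$. Thus $\one$ forces that $\dot U$ does not witness $b_j$.
\end{proof}

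Corollary \ref{cor:switches} and Lemma \ref{lem:buttons} verify the hypotheses of Fact \ref{fact:modal}. This proves:

\begin{theorem}\label{thm:modal}
In every model $V$ of $\ZF$, the modal formulas valid for sentences include $\mathsf{S4.2}$ and are contained in $\mathsf{S5}$. The modal formulas valid for formulas with the parameter $\pow(\omega)^V$, and likewise those valid for formulas with arbitrary parameters, are exactly the theorems of $\mathsf{S4.2}$.
\end{theorem}

\section{Iterations without regular cardinals}

A forcing $\QQ$ is \emph{$\sigma$-linked} if there is a function $\ell\colon\QQ\to\omega$ such that any two conditions with the same value are compatible. Let $\MA_\kappa(\sigma\text{-linked})$ state that for every wellorderable $\sigma$-linked forcing and every $\kappa$-sequence of dense subsets, some filter meets all of them. As in \cite{IS}, $\bb$ and $\dd$ denote the least cardinals that are the size of an unbounded and a dominating family in $(\omega^\omega,\le^*)$, respectively, if such cardinals exist.

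The usual proof of the consistency of Martin's axiom lists all relevant names in a wellordered sequence, and uses regularity of its length to capture each small set at an intermediate stage. We instead use all names at once, and let each of them carry an enumeration of the coordinates on which it depends. Iterations along wellfounded partial orders go back to Hechler \cite{Hechler74}. The rank argument in Lemma \ref{lem:tasks} is the one that produces absolutely free infinitary algebras in $\ZF$; see Blass \cite{Blass83}.

\subsection{Tasks}

Fix $\kappa$ and let $Q=\kappa\times\omega$. Call a quasiorder on $Q$ \emph{admissible} if any two elements with the same second coordinate are compatible. We do not require a largest element.

Consider triples $t=(\iota_t,e_t,\rho_t)$, where $\iota_t<\kappa^+$, $e_t$ is an injective partial function on $\kappa$, and $\rho_t\subseteq Q\times Q\times\Fn(\kappa,Q)$. Write $B_t=\ran(e_t)$. A set $B$ of such triples is \emph{closed} if $B_s\subseteq B$ for all $s\in B$.

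\begin{definition}
By recursion on $\alpha<\kappa^+$, let $T_\alpha$ be the set of all triples $t$ as above such that $B_t$ is a closed subset of $\bigcup_{\beta<\alpha}T_\beta$. The elements of $T=\bigcup_{\alpha<\kappa^+}T_\alpha$ are called \emph{tasks}. The \emph{rank} $\rk(t)$ of a task $t$ is the least $\alpha$ with $t\in T_\alpha$.
\end{definition}

The component $\rho_t$ will code a name for an iterand over the coordinates in $B_t$. The tag $\iota_t$ only serves to provide $\kappa^+$ many copies of each task.

\begin{lemma}\label{lem:tasks}\
\begin{enumerate}
\item\label{t1} $T$ is linearly orderable.
\item\label{t2} Every subset of $T$ of size ${\le}\kappa$ is contained in a closed subset of $T$ of size ${\le}\kappa$.
\item\label{t3} Every triple $t$ as above such that $B_t$ is a closed subset of $T$ is a task.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{t1}: Fix a wellorder of $Q\times Q\times\Fn(\kappa,Q)$. Define the order by recursion on ranks. Compare tasks first by rank, then by $\iota_t$, then lexicographically by $e_t$, and finally lexicographically by $\rho_t$. For $e_t$, we use the order on tasks of lower rank and treat undefined values as least.

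\ref{t2}: If $B\subseteq T$ has size ${\le}\kappa$, then $B\cup\bigcup_{t\in B}B_t$ is closed. It has size ${\le}\kappa$, since each $t$ comes with the enumeration $e_t$ of $B_t$.

\ref{t3}: We first show by induction on $\rk(s)$ that every $\beta<\rk(s)$ is the rank of an element of $B_s$. Since $s\notin T_\beta$, some $s'\in B_s$ has rank at least $\beta$. If its rank is larger than $\beta$, apply the inductive hypothesis to $s'$ and use $B_{s'}\subseteq B_s$.

It follows that the set of ranks of the elements of any closed set is an ordinal. Let $\alpha$ be this ordinal for the set $B_t$. Then $\rk\circ\, e_t$ maps a subset of $\kappa$ onto $\alpha$. Hence $\alpha<\kappa^+$ and $t\in T_\alpha$.
\end{proof}

Part \ref{t3} holds even if $\kappa^+$ has countable cofinality. In that case, there is simply no countable set of tasks whose ranks are cofinal in $\kappa^+$.

\subsection{The iteration}

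By recursion on ranks, we define for each task $t$ a name $\dot\le_t$ for an admissible quasiorder on $Q$. Suppose that $B\subseteq T$ is closed and $\dot\le_s$ is defined for all $s\in B$. Let $\PP_B=\Fn(B,Q)$, where $q\le p$ if $\dom(q)\supseteq\dom(p)$ and
\[
q\res B_s\Vdash_{\PP_{B_s}}q(s)\mathrel{\dot\le_s}p(s)\qquad\text{for all }s\in\dom(p).
\]
Whether $q\le p$ holds does not depend on $B$. Restricting to a closed set preserves this relation. It follows by induction on ranks that $\PP_B$ is a quasiorder with largest element $\emptyset$. For a task $t$, define the $\PP_{B_t}$-name
\[
\dot R_t=\{((u,u')^\vee,p)\mid p\in\PP_{B_t},\ (u,u',p\circ e_t)\in\rho_t\}.
\]
Let $\dot\le_t$ consist of all pairs $((u,u')^\vee,p)$ with $u,u'\in Q$ such that $p\in\PP_{B_t}$ forces that $(u,u')\in\dot R_t$ or $\dot R_t$ is not an admissible quasiorder. So $\dot\le_t$ names $\dot R_t$ if this is admissible, and it names $Q\times Q$ otherwise.

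Let $\PP=\PP_T$. For $p\in\PP$ and $t\in\dom(p)$, let $\pi(p)(t)$ be the second coordinate of $p(t)$.

\begin{lemma}\label{lem:iteration}\
\begin{enumerate}
\item\label{i1} $\pi$ is a labelling of $\PP$, and $p\mapsto p\res J$ is a restriction to $J$ for each closed $J\subseteq T$.
\item\label{i2} If $G$ is $\PP$-generic and $t$ is a task, then $V[G]$ contains a filter on $(Q,\le_t)$ that meets all dense sets in $V[G|B_t]$. Here $\le_t$ is the value of $\dot\le_t$ under $G|B_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{i1}: Suppose that $J$ is closed, $q\in\PP_J$ and $q\le p\res J$. Let
\begin{equation}\label{eq:amalgam}
r=q\cup p\res(T\setminus J).
\end{equation}
Then $r\le p$. Indeed, for $s\in\dom(p)\cap J$ we have $r\res B_s=q\res B_s$, and for $s\in\dom(p)\setminus J$ we have $r(s)=p(s)$. This proves \ref{R2}, and \ref{R1} is clear.

Suppose that $\pi(p)$ and $\pi(q)$ do not conflict. We show that $p$ and $q$ are compatible by induction on the size of $\dom(p)\cup\dom(q)$. This is clear if the set is empty. Otherwise take an element $t$ of maximal rank in it. The set $J=T_{\rk(t)}\setminus\{t\}$ is closed, and it includes $B_t$ and all other elements of $\dom(p)\cup\dom(q)$. By the inductive hypothesis, $p\res J$ and $q\res J$ have a common extension $r$. By restricting $r$, we can assume that $r\in\PP_J$.

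If $t$ is in only one of the two domains, say in $\dom(p)$, then $r\cup\{(t,p(t))\}\le p,q$. Otherwise $p(t)$ and $q(t)$ have the same second coordinate. By admissibility, there are $r'\le r\res B_t$ in $\PP_{B_t}$ and $u\in Q$ such that $r'$ forces $u\mathrel{\dot\le_t}p(t)$ and $u\mathrel{\dot\le_t}q(t)$. By \eqref{eq:amalgam}, there is some $r''\le r$ in $\PP_J$ with $r''\res B_t=r'$. Then $r''\cup\{(t,u)\}\le p,q$.

\ref{i2}: The set $\{p(t)\mid p\in G,\ t\in\dom(p)\}$ is directed in $\le_t$ by the definition of the order of $\PP$. We claim that it meets every dense set $D\in V[G|B_t]$. Take a $\PP_{B_t}$-name $\dot D$ for $D$ and some $p_0\in G|B_t$ that forces it to be dense. Let $p\le p_0$. By extending $p$, we can assume that $t\in\dom(p)$. There are $q\le p\res B_t$ in $\PP_{B_t}$ and $u\in Q$ such that $q$ forces $u\in\dot D$ and $u\mathrel{\dot\le_t}p(t)$. Then
\[
q\cup\{(t,u)\}\cup p\res\bigl(T\setminus(B_t\cup\{t\})\bigr)\le p .
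\]
The claim follows by density. Now take the upward closure of the directed set.
\end{proof}

\subsection{Martin's axiom and the bounding number}

\begin{theorem}\label{thm:MA}
$\PP$ is uniformly narrow, and it forces $\MA_\kappa(\sigma\text{-linked})$ and $\bb=\kappa^+$.
\end{theorem}

\begin{proof}
$\PP$ is uniformly narrow by Lemmas \ref{lem:narrow} and \ref{lem:iteration}. Let $G$ be $\PP$-generic. The support lemma and Lemma \ref{lem:tasks}\,\ref{t1} and \ref{t2} show:
\begin{equation}\label{eq:capture}
\text{Each subset of $\kappa$ in $V[G]$ lies in $V[G|J]$ for a closed $J\in V$ of size ${\le}\kappa$ in $V$.}
\end{equation}

In $V[G]$, let $\QQ$ be a wellorderable forcing with a linking function $\ell$, and let $\langle D_\xi\mid\xi<\kappa\rangle$ be a sequence of dense subsets. By closing under least witnesses, we find a subforcing of size ${\le}\kappa$ on which $\ell$ is still a linking function and in which each $D_\xi$ is still dense. So we can assume that there is a surjection $g_0\colon\kappa\to\QQ$. Let $g(\xi,n)=g_0(\xi)$ if $\ell(g_0(\xi))=n$, and let $g(\xi,n)=\one$ otherwise. Pulling back the order along the surjection $g\colon Q\to\QQ$ yields an admissible quasiorder $R$ on $Q$. It suffices to find a filter on $(Q,R)$ that meets the dense sets $g^{-1}[D_\xi]$.

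By \eqref{eq:capture}, $R$ and the sequence of these dense sets lie in $V[G|J]$ for a closed set $J$ of size ${\le}\kappa$. In $V$, take a $\PP_J$-name $\dot R$ for $R$ and an injective partial function $e$ from $\kappa$ onto $J$. Let
\[
\rho=\{(u,u',p\circ e)\mid u,u'\in Q,\ p\in\PP_J,\ p\Vdash_{\PP_J}(u,u')\in\dot R\}.
\]
Then $t=(0,e,\rho)$ is a task by Lemma \ref{lem:tasks}\,\ref{t3}. Since $p\circ e$ determines $p\in\PP_J$, the value of $\dot R_t$ is $R$. So $\le_t$ equals $R$, and Lemma \ref{lem:iteration}\,\ref{i2} provides the required filter. Thus $\MA_\kappa(\sigma\text{-linked})$ holds in $V[G]$.

It follows that every sequence $\vec f=\langle f_\xi\mid\xi<\kappa\rangle$ in $\omega^\omega$ is bounded. To see this, apply $\MA_\kappa(\sigma\text{-linked})$ to the usual Hechler forcing for a dominating real, as computed in an inner model $L[S]$ that contains $\vec f$.

It remains to find an unbounded sequence of length $\kappa^+$. Fix an enumeration $\langle u_n\mid n<\omega\rangle$ of $\omega^{<\omega}$ in $V$, and let
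\[
\rho_0=\{((\xi,n),(\eta,m),\emptyset)\mid\xi,\eta<\kappa,\ u_n\supseteq u_m\}.
\]
For each $\iota<\kappa^+$, the iterand at the task $t_\iota=(\iota,\emptyset,\rho_0)$ is equivalent to Cohen forcing. Let $c_\iota\in\omega^\omega$ be the real that it adds. Suppose that $f\in\omega^\omega\cap V[G]$. By \eqref{eq:capture}, $f\in V[G|J]$ for a closed set $J$ of size ${\le}\kappa$. Take $\iota<\kappa^+$ with $t_\iota\notin J$. Then $J\cup\{t_\iota\}$ is closed, and $\PP_{J\cup\{t_\iota\}}\cong\PP_J\times\PP_{\{t_\iota\}}$. So $c_\iota$ is a Cohen real over $V[G|J]$, and $c_\iota\not\le^*f$. Thus $\langle c_\iota\mid\iota<\kappa^+\rangle$ is unbounded.
\end{proof}

Over Gitik's model, this produces extensions in which $\bb$ is an arbitrary successor cardinal and has countable cofinality. Nothing similar is possible for $\dd$.

\begin{remark}\label{rem:d}
If $\dd$ exists, then it has uncountable cofinality. Suppose that $\langle f_\xi\mid\xi<\dd\rangle$ is dominating and $\langle\alpha_n\mid n<\omega\rangle$ is cofinal in $\dd$. Since $\{f_\xi\mid\xi<\alpha_n\}$ is not dominating, there is a least $\xi_n$ such that $f_{\xi_n}\not\le^*f_\xi$ for all $\xi<\alpha_n$. A common $\le^*$-bound of the functions $f_{\xi_n}$ is then dominated by no $f_\xi$, a contradiction. Hence $\dd$ exists in no generic extension of Gitik's model.
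\end{remark}

\section{Open problems}

Our forcings lie outside of the three special classes in \cite[Problem 5.1]{IS}, and the results above do not address that problem. They also all add reals. In $\ZFC$, one can code with highly closed forcings instead.

\begin{problem}
Does $\ZF$ prove that every set of ordinals can be put into $\HOD$ by a forcing that adds no reals?
\end{problem}

We do not even know whether $\ZF$ proves that there is a nontrivial forcing that adds no reals.

The proof of Theorem \ref{thm:MA} uses linking functions both to preserve cardinals and to obtain canonical supports. It therefore does not cover the forcings that specialise Aronszajn trees.

\begin{problem}
Does $\ZF$ prove that some cardinal preserving forcing forces that there are no Suslin trees on $\omega_1$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Blass83}
A.~Blass, \emph{Words, free algebras, and coequalizers}, Fund. Math. \textbf{117} (1983), 117--160.

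\bibitem{Blass93}
A.~Blass, \emph{Simple cardinal characteristics of the continuum}, Set theory of the reals, Israel Math. Conf. Proc. \textbf{6} (1993), 63--90.

\bibitem{BK}
C.~Bromham and A.~Karagila, \emph{Comments on choiceless chain conditions}, arXiv:2608.26230.

\bibitem{Duncan}
H.~Duncan, \emph{A note on the modal logic of symmetric extensions}, arXiv:2605.05462.

\bibitem{Gitik}
M.~Gitik, \emph{All uncountable cardinals can be singular}, Israel J. Math. \textbf{35} (1980), 61--88.

\bibitem{GJ}
V.~Gitman and T.~A.~Johnstone, \emph{On ground model definability}, arXiv:1311.6789.

\bibitem{GS}
M.~Goldstern and S.~Shelah, \emph{Many simple cardinal invariants}, Arch. Math. Logic \textbf{32} (1993), 203--221.

\bibitem{HLL}
J.~D.~Hamkins, G.~Leibman and B.~L\"owe, \emph{Structural connections between a forcing class and its modal logic}, Israel J. Math. \textbf{207} (2015), 617--651.

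\bibitem{HLi}
J.~D.~Hamkins and {\O}.~Linnebo, \emph{The modal logic of set-theoretic potentialism and the potentialist maximality principles}, Rev. Symb. Log. \textbf{15} (2022), 1--35.

\bibitem{HL}
J.~D.~Hamkins and B.~L\"owe, \emph{The modal logic of forcing}, Trans. Amer. Math. Soc. \textbf{360} (2008), 1793--1817.

\bibitem{Harrington}
L.~Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic \textbf{12} (1977), 1--24.

\bibitem{Hechler72}
S.~H.~Hechler, \emph{Short complete nested sequences in $\beta N\setminus N$ and small maximal almost-disjoint families}, General Topology Appl. \textbf{2} (1972), 139--149.

\bibitem{Hechler74}
S.~H.~Hechler, \emph{On the existence of certain cofinal subsets of ${}^\omega\omega$}, Axiomatic set theory, Proc. Sympos. Pure Math. \textbf{13}, Part II (1974), 155--173.

\bibitem{IS}
D.~Ikegami and P.~Schlicht, \emph{Forcing over choiceless models and generic absoluteness}, J. Math. Log., to appear; arXiv:2212.14240.

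\bibitem{KO}
S.~Kamo and N.~Osuga, \emph{Many different covering numbers of Yorioka ideals}, Arch. Math. Logic \textbf{53} (2014), 43--56.

\bibitem{KS}
A.~Karagila and N.~Schweber, \emph{Choiceless chain conditions}, Eur. J. Math. \textbf{8} (2022), 393--410.

\bibitem{Kunen}
K.~Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.

\bibitem{McAloon}
K.~McAloon, \emph{Consistency results about ordinal definability}, Ann. Math. Logic \textbf{2} (1971), 449--467.

\bibitem{SS}
S.~Shelah and O.~Spinas, \emph{Mad spectra}, J. Symb. Log. \textbf{80} (2015), 901--916.

\bibitem{ST}
R.~M.~Solovay and S.~Tennenbaum, \emph{Iterated Cohen extensions and Souslin's problem}, Ann. of Math. (2) \textbf{94} (1971), 201--245.

\bibitem{Usuba}
T.~Usuba, \emph{Choiceless L\"owenheim--Skolem property and uniform definability of grounds}, arXiv:1904.00895.

\end{thebibliography}

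\end{document}
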